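\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Morse-theoretic proof of the Lefschetz alternative]{A Morse-Theoretic Proof of the Lefschetz Alternative on Smooth Quasi-Projective Varieties}
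\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Liu's Lefschetz alternative for real characters on smooth complex quasi-projective varieties. We show that the strict superlevel sets of the primitive function are connected on the universal covering. This property can be checked on an affine open subset of the image of a quasi-Albanese map. There a negative perturbation with logarithmic poles turns the primitive into a Morse function whose indices are at most the complex dimension, and one gradient flow finishes the proof. The argument treats rational and irrational characters, and regular and singular levels, at the same time. It applies to logarithmic $1$-forms with arbitrary residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the quasi-projective version of Simpson's Lefschetz theorem for real characters. Our starting point is the projective statement, in its real form.

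\begin{theorem}[Simpson \cite{Simpson}]
Let $\omega\ne0$ be a holomorphic $1$-form on a connected projective manifold $X$, and let $u$ be a primitive of $\Re\omega$ on a connected covering $\wh X$. Unless $\omega$ is pulled back from a curve, the pair $(\wh X,u^{-1}(t))$ is $1$-connected for all $t\in\R$.
\end{theorem}

Delzant \cite{Delzant} used the K\"ahler version of this result to compute the Bieri--Neumann--Strebel (BNS) invariant of K\"ahler groups. The extension to open varieties is the main theorem of a recent paper of Y.~Liu.

\begin{mainthm}[Lefschetz alternative, {\cite[Theorem 4.1]{Liu}}]\label{thm:A}
Consider a nonzero homomorphism $\chi:\pi_1(X)\to\R$, where $X$ is a smooth connected complex quasi-projective variety, and the covering $p:\wh X\to X$ with group $\ker\chi$. At least one of the following is true.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The character $\chi$ factors through $f_*^\orb:\pi_1(X)\to\pi_1^\orb(C,\mathbf m)$ for some surjective morphism $f:X\to C$ to a smooth quasi-projective curve, with connected general fiber. Here $\mathbf m$ records the gcd multiplicities of the fibers.
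\item The class $\chi$ is represented by a smooth closed $1$-form $\alpha$ with the following property. If $du=p^*\alpha$ and $t\in\R$, then $L_t=u^{-1}(t)$ is path-connected and $\pi_1(L_t)\to\pi_1(\wh X)$ is onto.
\end{enumerate}
In \textup{(ii)} one can take $\alpha=\Re\omega$, where $\omega$ is a logarithmic $1$-form with purely imaginary residues.
\end{mainthm}

The proof in \cite{Liu} keeps the function $u$ fixed. It therefore has to study the zeros of $\omega$, the tangencies of $\omega$ with the boundary, and their interaction. After cutting down to a surface, it builds three kinds of critical neighborhoods and proves local connectivity statements for each. It then deforms paths by alternating a flow with local replacements.

We avoid all of this local analysis by perturbing $u$. A logarithmic form $\omega$ determines a morphism $\psi:X\to A$, namely the quasi-Albanese map followed by the quotient by the largest connected algebraic subgroup on which $\omega$ vanishes. If $\dim\psi(X)=1$, we are in case (i). Otherwise we prove the following, with no condition on the residues.

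\begin{mainthm}\label{thm:B}
Let $\omega$ be a logarithmic $1$-form on a smooth connected complex quasi-projective variety $X$ such that $\dim\psi(X)\ge2$. Let $u$ be a primitive of $\Re\omega$ on the universal covering $\wt X$. For every $t\in\R$, each of the sets $\{u>t\}$, $\{u<t\}$ and $\{u=t\}$ is nonempty and path-connected.
\end{mainthm}

The point is that the connectedness of $\{u>t\}$ is a flexible property. It may be tested after deleting a divisor, and it may be tested on functions $v\le u$ that approximate $u$ pointwise. We choose $v$ to tend to $-\infty$ logarithmically, relative to $u$, along the whole boundary. This makes every boundary component polar, so that the boundary carries no critical points at all.

\begin{remark}[Earlier work]
Extensions of Simpson's theorem under additional hypotheses are due to Corlette--Simpson \cite{CS}, Rodr\'iguez-Guzm\'an \cite{RG} and Zhou \cite{Zhou}; see also Bakker--Brunebarbe--Tsimerman \cite{BBT}. Before \cite{Liu}, Rogov \cite[Theorem D]{Rogov} stated a version for arbitrary logarithmic forms and noncritical levels, with a proof modeled on Simpson's. One step of that proof is questioned in \cite{Liu}. We use none of these results.

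Several of our ingredients are borrowed. The map $\psi$ goes back to Simpson, and the cocharacter argument in Lemma~\ref{lem:finite} is adapted from \cite[\S4.1]{Liu}. Pushing paths by a flow is the method of \cite{Zhou,Liu}. The Mayer--Vietoris comparison of level and superlevel sets occurs in \cite{Zhou}; see \cite[\S3.7]{Liu}. Vector fields tangent to the boundary are used in \cite{RG,Liu}. The index bound is that of Andreotti--Frankel \cite{AF}. The logarithm of the norm of a section is the Morse function in Bott's proof of the hyperplane theorem \cite{Bott}, and adding a small multiple of $d\log$ of a boundary equation is familiar from the theory of characteristic cycles \cite{SV}.

The closest Morse-theoretic precedents are Kohno--Pajitnov \cite{KP}, for arrangement complements, and Liu--Maxim--Wang \cite{LMW}, for generic forms on smooth closed subvarieties of semi-abelian varieties. Our contribution is the reduction in \S\ref{ss:affine} combined with the one-sided perturbation in \S\ref{ss:morse}. Together they make Morse theory apply to a prescribed form on an arbitrary $X$.
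\end{remark}

Section~\ref{s:prelim} lists the classical results that we quote. Theorem~\ref{thm:B} is proved in Section~\ref{s:main}, and Theorem~\ref{thm:A} is deduced in Section~\ref{s:char}. Section~\ref{s:app} recovers the consequences for kernels of characters and for the BNS invariant.

\section{Preliminaries on logarithmic forms and fibrations}\label{s:prelim}

Varieties are complex and quasi-projective, and they carry the classical topology unless we say otherwise. Let $W$ be a smooth connected variety. Choose a smooth projective compactification $Y$ whose boundary $D=\bigcup_jD_j$ has simple normal crossings. Where $D=\{z_1\cdots z_k=0\}$, the vector bundle $\Omega^1_Y(\log D)$ has the frame
\[
dz_1/z_1,\ \dots,\ dz_k/z_k,\ dz_{k+1},\ \dots,\ dz_n .
\]
Its dual is denoted by $T_Y(-\log D)$. The \emph{residue} of a smooth section of $\Omega^1_Y(\log D)$ along $\{z_j=0\}$ is the restriction of the coefficient of $dz_j/z_j$. A section does not vanish at a point where one of its residues is nonzero.

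A \emph{logarithmic $1$-form} on $W$ is a global holomorphic section of $\Omega^1_Y(\log D)$. This notion is independent of $Y$. Such a form is closed, its residue along $D_j$ is a constant $c_j$, and its period over a meridian of $D_j$ is $2\pi\sqrt{-1}\,c_j$.

A \emph{semi-abelian variety} $A$ is an extension of an abelian variety $A_\ab$ by a torus $T\cong(\C^*)^\ell$. We quote three results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:hodge} (Deligne \cite{Deligne}.) Every class in $H^1(W;\C)$ has the form $[\omega_1+\overline{\omega_2}]$, with $\omega_1$ logarithmic and $\omega_2$ holomorphic on $Y$.
\item\label{P:alb} (Iitaka \cite{Iitaka}; see also \cite{Fujino}.) There is a morphism $a_W:W\to\Alb(W)$ to a semi-abelian variety such that $a_W^*$ maps the invariant $1$-forms isomorphically onto the logarithmic $1$-forms. Up to translation, any morphism from $W$ to a semi-abelian variety is $a_W$ followed by a homomorphism. In particular, it pulls invariant forms back to logarithmic forms.
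\item\label{P:verdier} (Verdier \cite[Corollaire 5.1]{Verdier}.) A dominant morphism of irreducible varieties is a locally trivial topological fibration over some nonempty Zariski open subset of the target.
\end{enumerate}

We also use resolution of singularities, the transversality and stable manifold theorems, and the local path-connectedness of real analytic sets \cite{Loj}.

Finally, let $f:X\to C$ be a surjective morphism from a smooth connected variety to a smooth curve, with connected general fiber. For $c\in C$, let $m_c$ be the gcd of the multiplicities of the components of $f^{-1}(c)$. The group $\pi_1^\orb(C,\mathbf m)$ is obtained by deleting the points with $m_c>1$ and killing the $m_c$-th powers of their meridians. The map $f_*:\pi_1(X)\to\pi_1(C)$ factors as
\begin{equation}\label{eq:orb}
\pi_1(X)\xrightarrow{\ f_*^\orb\ }\pi_1^\orb(C,\mathbf m)\longrightarrow\pi_1(C).
\end{equation}

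\section{Lefschetz theorem for a logarithmic one-form}\label{s:main}

This section proves Theorem~\ref{thm:B}. The plan is as follows.
\begin{enumerate}[label=(\arabic*)]
\item We replace $X$ by a smooth affine open subset $U$ of its image in $A$, of dimension $n\ge2$ (\S\ref{ss:alb} and \S\ref{ss:affine}).
\item We show that the zeros of $\omega$, including those on the boundary, lie over finitely many points of the closure of $U$ (\S\ref{ss:zeros}).
\item We add to $u$ a small negative function that has logarithmic poles on the boundary and is strictly plurisubharmonic near these points. The sum is a Morse function with indices at most $n$ (\S\ref{ss:morse}).
\item A general path misses the stable manifolds, so the gradient flow raises it above any given level (\S\ref{ss:flow}).
\item We pass from superlevel sets to level sets (\S\ref{ss:level}).
\end{enumerate}

\subsection{On the semi-abelian variety determined by a form}\label{ss:alb}

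Let $\omega$ be a logarithmic $1$-form on $X$, and write $\omega=a_X^*\omega_0$ as in \ref{P:alb}. If $\omega_0$ vanishes on two connected algebraic subgroups of $\Alb(X)$, it vanishes on their sum. So there is a largest such subgroup $B$. Put $A=\Alb(X)/B$, and let $\psi:X\to A$ be the induced morphism. The form $\omega_0$ descends to an invariant form $\omega_A$ on $A$, and $\omega=\psi^*\omega_A$.

\begin{lemma}\label{lem:constant}
If $W$ is a smooth connected variety and $g:W\to A$ is a morphism with $g^*\omega_A=0$, then $g$ is constant.
\end{lemma}

\begin{proof}
Up to translation, $g=g'\circ a_W$ for a homomorphism $g':\Alb(W)\to A$. Since $a_W^*$ is injective on invariant forms, $\omega_A$ vanishes on the image of $g'$. The preimage of this image in $\Alb(X)$ is a connected algebraic subgroup on which $\omega_0$ vanishes, so it equals $B$. Hence $g'=0$.
\end{proof}

\subsection{Reduction to an affine variety}\label{ss:affine}

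For the rest of the section, assume $n=\dim\psi(X)\ge2$. Embed $A$ as a locally closed subvariety of $\PP^N$, and let $Z$ be the closure of $\psi(X)$ in $\PP^N$. By \ref{P:verdier}, the map $\psi$ is a locally trivial fibration over a smooth nonempty Zariski open subset $U\subset Z$ contained in $\psi(X)$. Shrink $U$ so that $Z\setminus U$ is a hypersurface section. After a Veronese embedding we then have
\[
U=Z\cap\C^N,\qquad U\subset A .
\]
Write $\omega_U=\omega_A|_U$, and let $u_U$ be a primitive of $\Re\omega_U$ on the universal covering $\wt U$.

\begin{lemma}\label{lem:reduce}
If all the sets $\{u_U>t\}\subset\wt U$ are nonempty and path-connected, then so are all the sets $\{u>t\}\subset\wt X$.
\end{lemma}

\begin{proof}
Let $M$ be the universal covering of the connected variety $\psi^{-1}(U)$. Lift the inclusion and the map $\psi$ to
\[
\wt X\xleftarrow{\ \iota\ }M\xrightarrow{\ \wt\psi\ }\wt U,
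\]
and adjust $u_U$ by a constant so that $u\circ\iota=u_U\circ\wt\psi$.

Bundles and coverings have the homotopy lifting property for cubes, so $\wt\psi$ is a Serre fibration. Its fibers are path-connected, because $M$ is connected and $\wt U$ is simply connected. Hence $M_t=\wt\psi^{-1}\{u_U>t\}$ is nonempty and path-connected.

The preimage of $\psi^{-1}(U)$ in $\wt X$ is the complement of a proper analytic subset. It is therefore dense and connected, and $\iota$ maps $M$ onto it. Thus the open set $\{u>t\}$ contains the dense connected subset $\iota(M_t)$. So it is connected, and hence path-connected.
\end{proof}

\subsection{The zeros of the logarithmic form}\label{ss:zeros}

Choose a resolution $\pi:Y\to Z$ that is an isomorphism over $U$, with $Y$ projective and $D=Y\setminus U=\bigcup_jD_j$ a simple normal crossings divisor. By \ref{P:alb}, $\omega_U$ is a section of $\Omega^1_Y(\log D)$. Let $c_j$ be its residue along $D_j$, and let $\Sigma\subset Y$ be its zero set \emph{as a section of this bundle}.

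\begin{lemma}\label{lem:finite}
The set $\pi(\Sigma)$ is finite.
\end{lemma}

\begin{proof}
Let $P$ be the union of the $D_j$ with $c_j\ne0$, so that $\Sigma\subset Y\setminus P$. We first show that $\pi(Y\setminus P)\subset A$.

Suppose $c_j=0$, and let $\mu_j\in\pi_1(A)$ be the class of a meridian of $D_j$. A rational map from a smooth variety to an abelian variety is a morphism, so $U\to A_\ab$ extends to $Y$. Hence $\mu_j$ is trivial in $\pi_1(A_\ab)$ and comes from $\pi_1(T)$. It is therefore the image of the unit circle under an algebraic homomorphism $g:\C^*\to T$. Comparing periods gives $g^*\omega_A=c_j\,ds/s=0$. By Lemma~\ref{lem:constant}, $\mu_j=0$.

It follows that every invariant form on $A$ has zero residue along each $D_j\not\subset P$, and so is holomorphic on $Y\setminus P$. The inclusion $U\to A$ is locally given by integrating a basis of these closed forms. It thus extends holomorphically to a map $Y\setminus P\to A$, which equals $\pi$ by continuity.

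Now partition the algebraic set $\Sigma$ into finitely many smooth connected locally closed subvarieties $W$, each lying in a single stratum of $(Y,D)$. A vector tangent to a stratum is in the image of $T_Y(-\log D)\to T_Y$. Therefore the holomorphic form $\pi^*\omega_A$ on $Y\setminus P$ kills every tangent vector of $W$. By Lemma~\ref{lem:constant}, $\pi(W)$ is a point.
\end{proof}

\subsection{Construction of a Morse perturbation}\label{ss:morse}

Let $z$ be the coordinate on $\C^N$. The form $\sqrt{-1}\,\partial\bar\partial\log(1+|z|^2)$ extends to the Fubini--Study form on $\PP^N$. Choose a smooth function $\rho\le-1$ on $\PP^N$ such that $\sqrt{-1}\,\partial\bar\partial\rho$ is strictly larger than this form on an open neighborhood $O$ of the finite set $\pi(\Sigma)$. To get $\rho$, take large multiples of the squared norm in disjoint coordinate balls around these points, cut them off, and subtract a constant. Define
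\[
\varphi=\rho-\log(1+|z|^2)\quad\text{on }U.
\]
Then $\varphi\le-1$, and $\varphi$ is strictly plurisubharmonic on $U\cap O$. Locally on $Y$,
\[
\varphi=\sum_j m_j\log|z_j|^2+(\text{a smooth function}),
\]
where $z_j$ defines $D_j$, and $m_j\ge1$ is the multiplicity of $D_j$ in the pullback of the hyperplane at infinity. So $\partial\varphi$ extends to a smooth section of $\Omega^1_Y(\log D)$ with residue $m_j$ along $D_j$.

\begin{proposition}\label{prop:morse}
For every sufficiently small $\eps>0$, there is a smooth function $h$ on $U$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2\eps\varphi\le h\le0$;
\item $\theta=\omega_U+2\partial h$ extends to a smooth section of $\Omega^1_Y(\log D)$ with finitely many zeros, all lying in $U$;
\item each of these is a nondegenerate zero of the closed form $\Re\theta=\Re\omega_U+dh$, of Morse index at most $n$.
\end{enumerate}
\end{proposition}

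\begin{proof}
Consider first the section $\omega_U+2\eps\,\partial\varphi$. Its residue along $D_j$ is $c_j+2\eps m_j$, which is nonzero for all small $\eps>0$, whether or not $c_j=0$. So it has no zeros on $D$. For small $\eps$ it also has no zeros on the compact set $Y\setminus\pi^{-1}(O)$, where $\omega_U$ does not vanish. Its zero set is therefore a compact subset $K$ of $U\cap O$. Note that a $(1,0)$-form on $U$ has the same zeros as its real part.

Take a smooth function $\kappa$ with compact support in $U\cap O$ that equals $1$ on an open neighborhood $V$ of $K$. Set
\[
h=\eps\varphi+\kappa\lambda,
\]
where $\lambda:\C^N\to\R$ is a real linear function. If $\lambda$ is small, then (a) holds and all zeros of $\theta$ lie in $V$. The differentials $d\lambda$ span every real cotangent space of $U$. By Sard's theorem, we can therefore choose a small $\lambda$ for which all zeros of $\Re\theta$ in $V$ are nondegenerate. The zero set is then compact and discrete, which gives (b).

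Near a zero, a primitive of $\Re\theta$ is the sum of $\eps\varphi$ and a pluriharmonic function, so it is strictly plurisubharmonic. Its Hessian $Q$ thus satisfies $Q(w)+Q(\sqrt{-1}\,w)>0$ for $w\ne0$. If $Q$ is negative definite on a real subspace $E$, it follows that $E\cap\sqrt{-1}\,E=0$. Hence $\dim_\R E\le n$, which proves (c).
\end{proof}

\subsection{Construction of a flow on the universal covering}\label{ss:flow}

\begin{proposition}\label{prop:flow}
For every $t\in\R$, the set $\{u_U>t\}\subset\wt U$ is nonempty and path-connected.
\end{proposition}

\begin{proof}
Take $h$ and $\theta$ as in Proposition~\ref{prop:morse}, and put $v=u_U+h$ on $\wt U$. We first prove the assertion for $v$.

Fix a Hermitian metric on $T_Y(-\log D)$, and let $\xi$ be the smooth section dual to $\theta$. Over $U$ it is the gradient of $\Re\theta$. Through the map $T_Y(-\log D)\to T_Y$ it defines a smooth vector field on the compact manifold $Y$, tangent to every $D_j$. Its flow $\Theta_s$ thus exists for all time and preserves $U$. Lift the flow to $\wt U$. If $x\in\wt U$ lies over $\bar x\in U$, then
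\begin{equation}\label{eq:energy}
v(\Theta_s x)=v(x)+\int_0^s\|\theta\|^2(\Theta_r\bar x)\,dr .
\end{equation}

Suppose that the integral stays bounded as $s\to+\infty$. Since $\|\theta\|^2$ is smooth on the compact manifold $Y$, the integrand has bounded derivative in $r$, and so it tends to $0$. As $\theta$ has only finitely many zeros, $\Theta_r\bar x$ converges to one of them. In other words, $\bar x$ lies on the stable manifold of a zero.

These stable manifolds are immersed submanifolds whose dimensions are the Morse indices, so at most $n$. Their preimage $S\subset\wt U$ is a countable union of submanifolds of real dimension at most $n$, and we have shown that
\begin{equation}\label{eq:escape}
v(\Theta_sx)\nearrow+\infty\quad\text{as }s\to+\infty,\qquad\text{for every }x\notin S .
\end{equation}
In particular, $\{v>t\}$ is nonempty.

Let $x,y\in\{v>t\}$, and join them by a path $\gamma:[0,1]\to\wt U$. Since $n\ge2$, we have $1+n<2n=\dim_\R\wt U$. By transversality, a small perturbation makes $\gamma$ disjoint from $S$, while its endpoints stay in the path components of $x$ and $y$ in $\{v>t\}$. By \eqref{eq:escape}, the open sets
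\[
\{a\in[0,1]:v(\Theta_s\gamma(a))>t\},\qquad s\ge0,
\]
increase with $s$ and cover $[0,1]$. So $\Theta_s\circ\gamma$ lies in $\{v>t\}$ for some $s\ge0$. By \eqref{eq:energy}, the forward trajectories of the two endpoints also lie in $\{v>t\}$. Hence $\{v>t\}$ is path-connected.

Now return to $u_U$. Because $h\le0$, we have $\{v>t\}\subset\{u_U>t\}$, so the latter set is nonempty. Given two of its points, choose $\eps$ so small that $u_U+2\eps\varphi>t$ at both. For the corresponding $v$, both points lie in $\{v>t\}$ by Proposition~\ref{prop:morse}(a). They are therefore joined by a path in $\{u_U>t\}$.
\end{proof}

\subsection{From superlevel sets to level sets}\label{ss:level}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:reduce} and Proposition~\ref{prop:flow} give the assertion for $\{u>t\}$. Replacing $\omega$ by $-\omega$ does not change $\psi$, and gives the assertion for $\{u<t\}$. In particular, $L=\{u=t\}$ is nonempty.

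Suppose that $L$ is the disjoint union of two nonempty closed sets. Choose disjoint open neighborhoods of them in $\wt X$, and let $\Omega$ be the union of those components of the two neighborhoods that meet $L$. Then $\Omega$ is a disconnected open neighborhood of $L$.

The function $u$ is open, being the real part of a nonconstant holomorphic function. So each component of $\Omega$ meets both $\{u>t\}$ and $\{u<t\}$. Consequently the open sets
\[
\Omega_+=\{u>t\}\cup\Omega,\qquad \Omega_-=\{u<t\}\cup\Omega
\]
are connected. They cover $\wt X$, and their intersection is $\Omega$. The Mayer--Vietoris sequence
\[
0=H_1(\wt X)\longrightarrow\wt H_0(\Omega)\longrightarrow\wt H_0(\Omega_+)\oplus\wt H_0(\Omega_-)=0
\]
shows that $\Omega$ is connected, a contradiction. Thus $L$ is connected. As a real analytic set it is locally path-connected, hence path-connected.
\end{proof}

\section{From logarithmic forms to real characters}\label{s:char}

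\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \ref{P:hodge}, write $\chi=[\omega_1+\overline{\omega_2}]$, and put $\omega=\omega_1+\omega_2$. Since $\chi$ is real, it is represented by $\alpha=\Re\omega$. The value of $\chi$ on a boundary meridian is $2\pi\sqrt{-1}$ times the residue of $\omega_1$, which is also the residue of $\omega$. So the residues of $\omega$ are purely imaginary. Let $\psi:X\to A$ be as in \S\ref{ss:alb}. It is nonconstant because $\chi\ne0$.

Suppose that $\dim\psi(X)=1$. Normalize the closure of $\psi(X)$ in $A$ in the algebraic closure of its function field inside $\C(X)$. This gives a smooth curve $C'$. Since $X$ is normal, $\psi$ factors as $g\circ f$ with $f:X\to C'$ and $g:C'\to A$. The general fiber of $f$ is irreducible, because $\C(C')$ is algebraically closed in $\C(X)$. The image $C=f(X)$ is Zariski open in $C'$, and $\chi=f^*[\Re g^*\omega_A]$. So $\chi$ factors through $\pi_1(C)$, and (i) follows from \eqref{eq:orb}.

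Suppose that $\dim\psi(X)\ge2$. Let $du=p^*\alpha$ on $\wh X$, and let $q:\wt X\to\wh X$ be the universal covering. By Theorem~\ref{thm:B} applied to $u\circ q$, the set $q^{-1}(L_t)$ is nonempty and path-connected. Hence so is $L_t$. A loop in $\wh X$ based at a point of $L_t$ lifts to a path with endpoints in $q^{-1}(L_t)$. As $\wt X$ is simply connected, this path is homotopic, with fixed endpoints, to a path in $q^{-1}(L_t)$. Projecting the homotopy shows that $\pi_1(L_t)\to\pi_1(\wh X)$ is onto. This is (ii).
\end{proof}

\section{Applications to quasi-projective groups}\label{s:app}

For completeness we derive the two other main results of \cite{Liu}. Let $G=\pi_1(X)$. The ray of a nonzero character $\chi$ belongs to the BNS invariant $\Sigma^1(G)$ if $\{g:\chi(g)\ge0\}$ spans a connected subgraph of the Cayley graph, for one (equivalently, any) finite generating set. By \cite[Theorem B1]{BNS}, $\ker\chi$ is finitely generated if and only if every nonzero character vanishing on $\ker\chi$ has its ray in $\Sigma^1(G)$.

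\begin{corollary}[{\cite[Theorems 3.3 and 5.3]{Liu}}; see also {\cite{Rogov}}]\label{cor:bns}
Assume that $[\chi]\notin\Sigma^1(G)$, or that $\chi:G\to\Z$ is onto and $\ker\chi$ is not finitely generated. Then case \textup{(i)} of Theorem~\ref{thm:A} holds, and the orbifold $(C,\mathbf m)$ has negative Euler characteristic.
\end{corollary}

\begin{proof}
Under the second assumption, $[\chi]$ or $[-\chi]$ lies outside $\Sigma^1(G)$. So we may assume $[\chi]\notin\Sigma^1(G)$. Take $\omega$ and $\psi$ as in Section~\ref{s:char}.

Suppose that $\dim\psi(X)\ge2$. Introducing polar coordinates along the boundary of a normal crossings compactification realizes $X$ as the interior of a compact manifold with corners $X'$. Since the residues are imaginary, $\Re\omega$ extends smoothly to $X'$. So its primitive $u$ extends to the universal covering $\wt{X'}$, with $u(gx)=u(x)+\chi(g)$.

Choose a compact set $F\subset\wt{X'}$ whose translates cover $\wt{X'}$, a point $x_0\in F\cap\wt X$, and a constant $c$ with $u\le c$ on $F$. The finite set $\mathcal S=\{g:gF\cap F\ne\varnothing\}$ generates $G$, and it contains an element $s$ with $\chi(s)>0$. Let $\chi(g),\chi(g')\ge0$. For large $k$, Theorem~\ref{thm:B} joins $gs^kx_0$ to $g's^kx_0$ by a path in $\{u>c\}$. Every translate $bF$ meeting this path has $\chi(b)>0$, and these translates give an edge path from $gs^k$ to $g's^k$ in the Cayley graph of $\mathcal S$. Adding the segments $g,gs,\dots,gs^k$ and $g',g's,\dots,g's^k$ shows that $[\chi]\in\Sigma^1(G)$, a contradiction.

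Hence $\dim\psi(X)=1$, and $\chi$ is pulled back from $H^1(C;\R)$ under $f:X\to C$. In particular $b_1(C)\ge1$. If the orbifold Euler characteristic is not negative, then $C$ is $\C^*$ or an elliptic curve and all $m_c$ equal $1$. In that case $\pi_1^\orb(C,\mathbf m)$ is finitely generated abelian.

The kernel of $f_*^\orb$ is the image of the fundamental group of a general fiber. To see this, delete finitely many fibers so that $f$ becomes a bundle, using \ref{P:verdier}. Restoring a component of multiplicity $m$ over $c$ kills its meridian, which maps to a conjugate of the $m$-th power of the meridian of $c$. So $\ker f_*^\orb$ is finitely generated, and then so is $\ker\chi$. This gives $[\chi]\in\Sigma^1(G)$, again a contradiction.
\end{proof}

\begin{remark}
The converse inclusion for $\Sigma^1(G)$ is classical and involves no Lefschetz theorem. Hyperbolic orbifold groups have empty BNS invariant, and the complement of the invariant is preserved under pullback by epimorphisms \cite{BNS}. The finiteness of the set of relevant fibrations is due to Arapura \cite{Arapura}. With Corollary~\ref{cor:bns}, these facts give the full description of $\Sigma^1(G)$ in \cite[Theorem 5.3]{Liu}.
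\end{remark}

\end{document}
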